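\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{theo}{Theorem}

\begin{document}
\title{Critical functions on compact Riemannian manifolds:\\ the equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collion proved that the equation $\Delta_gu+hu=fu^{\frac{n+2}{n-2}}$ has a minimizing solution when $h$ is a critical function satisfying a strict inequality at the maxima of $f$. We replace this theorem by a necessary and sufficient condition, valid for all $n\ge3$ and all $f$ with $\max f>0$. A weakly critical function is critical if and only if it has a minimizing solution or a renormalized mass vanishes at a maximum of $f$. The second alternative cannot be removed: in every dimension $n\geq4$ we construct smooth critical functions with no minimizing solution, even for $f=1$. We also answer Collion's question on the two definitions of criticality.
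\end{abstract}

\section{Introduction}

The Yamabe problem, and more generally the prescription of scalar curvature, lead to the equation
\[
\Delta_gu+hu=fu^{p-1},\qquad u>0,\qquad p=\frac{2n}{n-2},
\]
where $\Delta_g=-\nabla^i\nabla_i$.

\medskip
\textbf{Data.} $(M,g)$ is a closed connected manifold of dimension $n\ge3$, with distance $d$ and scalar curvature $S_g$. The function $f$ is smooth, normalized by $\max f=1$, and $\Max f=\{f=1\}$. The function $h$ is smooth unless we say otherwise, and $L=\Delta_g+h$ is coercive. Let $\sigma=K(n,2)^{-2}$ be the sharp Euclidean Sobolev constant. For $u\in H_1^2(M)$ we set
\[
\|u\|^2=\int_M(|\nabla u|^2+hu^2),\qquad F(u)=\int_Mf|u|^p,\qquad D(u)=D_h(u)=\|u\|^2-\sigma F(u)_+^{2/p}.
\]

Aubin \cite{A} showed that $\lambda=\inf\{\|u\|^2:F(u)=1\}$ is at most $\sigma$, and is attained if $\lambda<\sigma$. The limit case is described by the following notions, due to Hebey and Vaugon \cite{HV} for $f=1$ and extended to general $f$ in \cite{C}.

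\begin{definition}
The function $h$ is \emph{subcritical} if $\lambda<\sigma$, and \emph{weakly critical} if $\lambda=\sigma$, that is if $D\ge0$. It is \emph{critical} if it is weakly critical and every $k\le h$, $k\ne h$, with $\Delta_g+k$ coercive is subcritical. A \emph{minimizing solution} for a weakly critical $h$ is a function $u\ge0$, $u\neq0$, with $D(u)=0$.
\end{definition}

A minimizing solution is positive and, up to a factor, solves the equation. Its existence therefore forces $h$ to be critical. Hebey and Vaugon raised the converse question: \emph{does a critical function always have a minimizing solution?} On $\{f>0\}$ put
\[
\varphi=\varphi_h=h-c_nS_g+\frac{(n-2)(n-4)}{8(n-1)}\frac{\Delta_gf}{f},\qquad c_n=\frac{n-2}{4(n-1)}.
\]
If $n\ge4$ and $h$ is weakly critical, Aubin's test functions give $\varphi\ge0$ on $\Max f$.

\begin{theo}[Collion \cite{C}]
If $n\ge4$, $h$ is critical and $\varphi>0$ on $\Max f$, then there is a minimizing solution.
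\end{theo}

For $f=1$ this goes back to Djadli and Druet \cite{DD} and to \cite{HV}. Collion reports in \cite[\S8.1]{C2} that he could not remove the strict inequality. When equality occurs, Hebey and Vaugon obtained existence for $f=1$ and $n\ge7$, assuming that the Weyl tensor vanishes near the zeros of $\varphi$ and that these zeros are nondegenerate. See Robert \cite{Ro} for further work on this case, and \cite[\S8.3]{C} for a version with $f$. In dimension $3$, Druet \cite{D} proved that a critical function has either a minimizing solution or a point of zero mass; see \cite[\S8.1]{C} for general $f$. We extend Druet's alternative to every dimension, as an equivalence, and we answer the question above in the negative.

\section{Statement of the results}

Let $G$ be the Green function of $L$. As $r\to0$, the mean of $G(x,\exp_xr\vartheta)$ over unit vectors $\vartheta$ has an expansion in powers of $r$ and $\log r$. We call its constant term the \emph{mass} $m(x)$. Let
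\[
U(z)=\Big(\frac{\sqrt{n(n-2)}}{1+|z|^2}\Big)^{\frac{n-2}2},\qquad \kappa=\int_{\R^n}U^{p-1},\qquad\gamma=\kappa^2\sigma^{-n/2},\qquad n_0=\Big\lfloor\frac{n-2}2\Big\rfloor .
\]
Thus $\Delta U=U^{p-1}$ and $\int U^p=\int|\nabla U|^2=\sigma^{n/2}$.

In Subsection 3.2 we construct, by a finite recursion, smooth functions $a_1,\dots,a_{n_0},b$ on $\{f\ge\frac12\}$, with $b=0$ for odd $n$. They are \emph{local invariants}: universal polynomials in the curvature, $h$, $\nabla f/f$ and their covariant derivatives. We set
\begin{equation}\label{M}
\cM(x,\mu)=1-f(x)^{2/p}+\sum_{k=1}^{n_0}a_k(x)\mu^{2k}+b(x)\mu^{n-2}\log\frac1\mu-\gamma\, m(x)\mu^{n-2}.
\end{equation}
The \emph{renormalized mass} at $P\in\Max f$ is
\[
\Lambda(P)=\liminf_{(x,\mu)\to(P,0)}\mu^{2-n}\cM(x,\mu).
\]
For $n=3$ it equals $-\gamma m(P)$.

\begin{theorem}\label{T1}
Let $n\ge3$ and let $h$ be weakly critical. Then $\Lambda\ge0$ on $\Max f$, and $h$ is critical if and only if at least one of the following holds:
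\begin{enumerate}
\item there is a minimizing solution;
\item $\Lambda(P)=0$ for some $P\in\Max f$.
\end{enumerate}
If the second condition fails, the minimizing solutions of norm $1$ form a compact subset of $H_1^2(M)$.
\end{theorem}

A critical function thus has a minimizing solution as soon as $\Lambda>0$ on $\Max f$. The next theorem makes this condition explicit. Its first item gives back Collion's theorem.

\begin{theorem}\label{T2}
Let $n\ge4$, let $h$ be weakly critical and let $P\in\Max f$.
\begin{enumerate}
\item[(a)] If $\varphi(P)>0$, then $\Lambda(P)=+\infty$.
\item[(b)] If $P$ is a nondegenerate maximum, then $\Lambda(P)=0$ is equivalent to $\lfloor n/2\rfloor$ scalar equations at $P$. The first is $\varphi(P)=0$, the last prescribes $m(P)$, and all but the last are local.
\item[(c)] Let $n\in\{4,5\}$ and $\varphi(P)=0$. If $f=1$, or if $P$ is a nondegenerate maximum, then
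\[
\Lambda(P)=\frac{S_g(P)}{48}+\frac{\Delta_gf(P)}8-12\pi^2m(P)\quad(n=4),\qquad \Lambda(P)=-\gamma m(P)\quad(n=5).
\]
\item[(d)] Let $n\ge6$, $f=1$ and $\varphi(P)=0$. If $\Delta_g\varphi(P)+\frac{c_n}6|\mathrm{Weyl}_g(P)|^2\ne0$, then $\Lambda(P)>0$.
\end{enumerate}
\end{theorem}

For $f=1$, the quantities in (c) and (d) are those used by Robert and V\'etois \cite{RV} to construct blowing-up solutions. Item (d) contains the result of Hebey and Vaugon quoted above. We have not compared it in detail with \cite{Ro}, and claim no priority for it when $n\ge7$.

One would like to discard the second alternative of Theorem \ref{T1} altogether. This is impossible.

\begin{theorem}\label{T3}
Let $n\ge4$. There is a critical function $h$ with no minimizing solution in each of the following situations:
\begin{enumerate}
\item[(a)] $f=1$, $g$ is a suitable smooth metric on $S^n$, and $h$ is smooth;
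\item[(b)] $(M,g)$ is arbitrary, $f>0$ is suitably chosen, and $h$ is smooth;
\item[(c)] $(M,g)$ and the nonconstant function $f$ are arbitrary, and $h$ is continuous;
\item[(d)] $f=1$, $n\ge6$, $(M,g)$ is not locally conformally flat, and $h$ is continuous.
\end{enumerate}
\end{theorem}

Finally, following \cite{C}, say that \emph{$f$ is critical for $h$} if $\lambda=\sigma$, and if $\lambda$ drops below $\sigma$ whenever $f$ is replaced by a smooth $f'\ge f$ with $f'\ne f$ and $\max f'=1$. Collion asked whether this is equivalent to the criticality of $h$. He treated the case where $n\ge5$ and $\varphi>0$ on $\Max f$.

\begin{theorem}\label{T4}
Let $n\ge3$. If $f$ is nonconstant and critical for $h$, then $h$ is critical for $f$. The converse is false in every dimension.
\end{theorem}

Constant $f$ must be excluded, because the condition on $f'$ is then empty.

\section{The three main tools}

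The decomposition near a bubble and its coercivity are classical \cite{Re,BE}. They were applied to critical potentials in dimension $3$ in \cite{FKK}. What we add is an expansion down to the order $\mu^{n-2}$ in all dimensions. We obtain it by correcting the source term $Lu$ rather than $u$, which makes all the integrals converge absolutely.

Fix a small $\delta>0$ and a cut-off $0\le\chi\le1$, equal to $1$ on $[0,1]$ and supported in $[0,2)$. For a function $\Phi$ on $T_xM\simeq\R^n$, define on $M$
\[
[\Phi](\exp_xy)=\chi\Big(\frac{|y|}\delta\Big)\mu^{-\frac{n+2}2}\Phi\Big(\frac y\mu\Big),\qquad
W_{x,\mu}(\exp_xy)=\chi\Big(\frac{|y|}\delta\Big)\mu^{-\frac{n-2}2}U\Big(\frac y\mu\Big).
\]
We write $q=\frac{2n}{n+2}$, $\la z\ra=(1+|z|^2)^{1/2}$ and $\beta_{x,\mu}=\big(\mu/(\mu^2+d(x,\cdot)^2)\big)^{\frac{n-2}2}$.

Let $Z_0=\frac{n-2}2U+z\cdot\nabla U$, $Z_i=\partial_iU$ for $1\le i\le n$, and $\Psi_i=U^{p-2}Z_i$. We use two facts from \cite{Re,BE}. The finite-energy solutions of $\Delta v=(p-1)U^{p-2}v$ are spanned by the $Z_i$. Moreover, for $w$ of finite energy,
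\begin{equation}\label{gap}
(p-1)\int U^{p-2}w^2\le\frac n{n+4}\int|\nabla w|^2\qquad\text{if }\int U^{p-1}w=\int\Psi_iw=0\text{ for all }i.
\end{equation}

\subsection{The concentration point}

We call $u$ \emph{normalized} if $u\ge0$ and $\|u\|^2=\sigma^{n/2}$. A sequence $(u_k)$ \emph{concentrates at $P$} if $\|u_k-W_{\xi_k,\nu_k}\|\to0$ for some $(\xi_k,\nu_k)\to(P,0)$.

\begin{proposition}\label{P1}
Let $h$ be continuous. Let $u_k$ be normalized, with $\limsup D(u_k)\le0$ and $u_k\rightharpoonup u$. If $u=0$, a subsequence concentrates at a point of $\Max f$. If $u\ne0$ and $h$ is weakly critical, then $u_k\to u$ strongly and $u$ is a minimizing solution.
\end{proposition}

\begin{proof}
The hypothesis gives $\liminf F(u_k)\ge\sigma^{n/2}$. Suppose that $u\neq0$ and $D\ge0$, and put $s=\sigma^{-n/2}\|u\|^2$. The Brezis--Lieb lemma and the inequality $D\ge0$, applied to $u$ and to $u_k-u$, give $s^{p/2}+(1-s)^{p/2}\ge1$. Hence $s=1$.

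Suppose that $u=0$. By Lions \cite{Li}, along a subsequence $u_k^p\,dv_g\rightharpoonup\sum m_j\delta_{P_j}$, and the limit of $|\nabla u_k|^2dv_g$ dominates $\sigma\sum m_j^{2/p}\delta_{P_j}$. Thus
\[
\sigma\sum m_j^{2/p}\le\sigma^{n/2}\le\sigma\Big(\sum f(P_j)m_j\Big)^{2/p}.
\]
So there is a single atom $P$, it satisfies $f(P)=1$, and it carries all the energy. After a cut-off in a normal chart at $P$, $(u_k)$ is an optimizing sequence for the Euclidean Sobolev inequality. Such a sequence converges to $U$ modulo translations and dilations \cite{Li}.
\end{proof}

\subsection{The corrected bubbles}

\begin{proposition}\label{P2}
For $f(x)\ge\frac12$ and small $\mu$ there are functions $V=V_{x,\mu}$, continuous in $(x,\mu)$ with values in $H_1^2$, and numbers $c_i=c_i(x,\mu)$, such that, uniformly in $x$ as $\mu\to0$,
\begin{gather}
C^{-1}\beta_{x,\mu}\le V\le C\beta_{x,\mu},\qquad\|V-W_{x,\mu}\|\to0,\label{size}\\
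\Big\|LV-\frac f{f(x)}V^{p-1}-\sum_{i=0}^nc_i[\Psi_i]\Big\|_{L^q}=o(\mu^{\frac{n-2}2}),\label{err}\\
D(V)=(\sigma^{n/2}+o(1))\,\cM(x,\mu)+o(\mu^{n-2}).\label{DV}
\end{gather}
\end{proposition}

\begin{proof}
\emph{First step: the Green function.} Give weight $2$ to the curvature and to $h$, and weight $1$ to each derivative. We have $G\asymp d^{2-n}$ on $M\times M$. Hadamard's parametrix \cite[\S17.4]{Ho} gives, near the diagonal,
\[
G=A\,d^{2-n}+A'\log d+H.
\]
Here $A$ and $A'$ are smooth, $A'=0$ for odd $n$, $H$ is $C^1$, and $H(x,x)$ is smooth. Also $A=\frac1{(n-2)|S^{n-1}|}+O(d^2)$. In normal coordinates, the Taylor coefficients of order $k$ of $A$ are local tensors of weight $k$, and $\ell=A'(x,x)$ is local of weight $n-2$. Hence $m(x)-H(x,x)$ is a local invariant of weight $n-2$, which is zero for odd $n$.

In normal coordinates at $x$, the quotient $d(y,y')/|y-y'|$ is a smooth function of $y$, $y'$ and $\vartheta=\frac{y-y'}{|y-y'|}$. It is even in $\vartheta$ and equals $1+O(|y|^2+|y'|^2)$. Let $J$ be the volume density. Taylor's formula in $(y,y')$, with $\vartheta$ as a parameter, gives
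\begin{equation}\label{G}
G(y,y')J(y')=\sum_{k=0}^{n-2}G_k(y,y')+\ell\log|y-y'|+H(x,x)+O\Big(\frac{(|y|+|y'|)^{n-3/2}}{|y-y'|^{n-2}}\Big).
\end{equation}
The kernel $G_k$ is local of weight $k$ and homogeneous of degree $k+2-n$. It satisfies
\[
|G_k|\le C(|y|+|y'|)^k|y-y'|^{2-n},\qquad G_k(-y,-y')=(-1)^kG_k(y,y').
\]
Moreover $G_0$ is the kernel of the Euclidean $\Delta^{-1}$, and $G_1=0$.

Put $\varrho=\la z\ra+\la z'\ra$. Splitting into the regions $|z'|\le|z|/2$, $|z'|\ge2|z|$ and the remaining annulus, we get
\begin{equation}\label{E}
\int\varrho^{\,s}|z-z'|^{2-n}\la z'\ra^{-n-2}dz'\le C_s\la z\ra^{s+2-n}\qquad(0\le s<n).
\end{equation}

\emph{Second step: expansion of $V$.} Let $Y_j$ be the Banach space of continuous functions that are $O(\la z\ra^{j-n-2})$. Take $\Phi_0=U^{p-1}$ and, for now, arbitrary $\Phi_j\in Y_j$ for $1\le j\le n_0$. Define
\[
\Phi^\mu=\sum_{j=0}^{n_0}\mu^j\Phi_j,\qquad V=L^{-1}[\Phi^\mu],\qquad\widetilde V(z)=\mu^{\frac{n-2}2}V(\exp_x\mu z).
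\]
If $\delta$ and $\mu$ are small, then $\frac12[\Phi_0]\le[\Phi^\mu]\le2[\Phi_0]$. Together with $G\asymp d^{2-n}$, this gives the first part of \eqref{size}. The second part follows from $\|[\Phi^\mu]-LW_{x,\mu}\|_{L^q}\to0$.

Insert \eqref{G} in the Green representation of $V$. For $|z|\le\delta/\mu$ we obtain
\begin{equation}\label{V}
\widetilde V=\sum_{j=0}^{n-2}\mu^jv_j+\mu^{n-2}\big(\kappa H(x,x)+\kappa\ell\log\mu+\ell v_*\big)+O\big(U\,(\mu\la z\ra)^{n-3/2}\big),
\end{equation}
where
\[
v_j(z)=\sum_{k+i=j,\ i\le n_0}\int G_k(z,z')\Phi_i(z')\,dz',\qquad v_*(z)=\int\log|z-z'|\,\Phi_0(z')\,dz'.
\]
To justify the remainder, note that $\mu\varrho$ is bounded on the support of the cut-off, and bounded below where the cut-off differs from $1$. So the terms of total order greater than $n-2$, and the errors made by removing the cut-off from the other terms, have integrands
\[
O\big((\mu\varrho)^{n-3/2}|z-z'|^{2-n}\la z'\ra^{-n-2}\big).
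\]
For the logarithm use $|\log t|\le C(t^{-1/2}+t^{1/2})$ with $t=\mu|z-z'|$. Now apply \eqref{E}. The same estimate gives $|v_j|\le CU\la z\ra^j$. We also have $v_0=U$ and $|v_*|\le C\log(2+|z|)$.

\emph{Third step: choice of the $\Phi_j$.} Let $\Omega=\{|z|\le\mu^{-1+1/n}\}$. On $\Omega$ we have $\widetilde V/U\to1$ uniformly, so powers of $\widetilde V$ can be expanded by Taylor's formula. Since $n_0<n-2$, the coefficient of $\mu^j$ in $f(\exp_x\mu z)f(x)^{-1}\widetilde V^{p-1}$ is, for $1\le j\le n_0$, of the form
\[
T\Phi_j+R_j,\qquad T=(p-1)U^{p-2}\Delta^{-1}.
\]
Here $R_j\in Y_j$ depends only on $\Phi_0,\dots,\Phi_{j-1}$ and on local data.

For these $j$, the operator $\Delta^{-1}$ maps $Y_j$ to functions that are $O(\la z\ra^{j+1-n})$. So $T$ gains one power of decay, and it is compact on $Y_j$ by local elliptic estimates. Since $Y_j\subset L^q$, the kernel of $I-T$ is spanned by the $\Psi_i$. The range of $I-T$ is annihilated by the $Z_i$, and the matrix $(\int\Psi_iZ_l)$ is invertible. By the Fredholm alternative there is a unique $\Phi_j\in Y_j$ with
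\[
(I-T)\Phi_j-R_j=\sum_ic_{ij}\Psi_i,\qquad\int\Phi_jZ_i=0\quad(0\le i\le n).
\]
The construction is $O(n)$-equivariant. By induction, $\Phi_j$ and $v_j$ have parity $(-1)^j$, and they are finite combinations of fixed functions with local coefficients of weight $j$. In particular $V$ is continuous in $(x,\mu)$.

Put $c_i=\sum_j\mu^jc_{ij}$. On $\Omega$, the rescaled error in \eqref{err} is $O(U^{p-1}(\mu\la z\ra)^{n_0+1}|\log\mu|)$. Since $\frac{n-1}2\le n_0+1\le\frac n2$, its $L^q$ norm is $O(\mu^{\frac{n-1}2}|\log\mu|)$. Outside $\Omega$ the error is $O(\beta_{x,\mu}^{p-1})$, and this has $L^q$ norm $O(\mu^{(n-1)/q})$ there. This proves \eqref{err}.

\emph{Fourth step: the energy.} Both $\|V\|^2=\int[\Phi^\mu]V$ and $F(V)/f(x)$ have integrands $O(\beta_{x,\mu}^p)$. The complement of $\Omega$ therefore contributes $O(\mu^{n-1})$. On $\Omega$ we use \eqref{V} and the Taylor expansions of $f$ and $J$. The remainder integrates to $o(\mu^{n-2})$, because $U^p\la z\ra^s$ is integrable for $s<n$. For the same reason, each term of order $j\le n-2$ may be integrated over all of $\R^n$, at a cost $O(\mu^{n-1}|\log\mu|)$.

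Both quantities have leading term $\sigma^{n/2}$, and the local terms of odd order vanish by parity. The constant $H(x,x)$ contributes $\kappa^2H(x,x)\mu^{n-2}$ to the first quantity, and $p$ times as much to the second. Hence
\[
\frac{\|V\|^2}{\sigma(F(V)/f(x))^{2/p}}=1+\sum_{k=1}^{n_0}a_k\mu^{2k}+b\,\mu^{n-2}\log\frac1\mu-\gamma m\,\mu^{n-2}+o(\mu^{n-2}).
\]
This formula \emph{defines} the local invariants $a_k$, of weight $2k$, and $b$, of weight $n-2$. Subtracting $f(x)^{2/p}$ and multiplying by the denominator gives \eqref{DV}.
\end{proof}

For $n\ge4$ we introduce two scales:
\[
\varepsilon(\mu)=\begin{cases}\mu^2\log\frac1\mu&n=4,\\ \mu^2&n\ge5,\end{cases}
\qquad
\theta(\mu)=\begin{cases}\mu^{n-2}&n=4,5,\\ \mu^4\log\frac1\mu&n=6,\\ \mu^4&n\ge7.\end{cases}
\]
We have $\int V^2\asymp\varepsilon(\mu)$ and $\int W_{x,\mu}^2\sim c_*\sigma^{n/2}\varepsilon(\mu)$, with $c_*=c_*(n)>0$. At $P\in\Max f$, Aubin's expansion (\cite{A}, \cite[\S1]{C}) reads
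\begin{equation}\label{Aub}
D(W_{P,\mu})=(\varphi(P)+o(1))\int W_{P,\mu}^2.
\end{equation}
It holds for continuous $h$ as well.

Let $W=W_{P,\mu}$ and $V=V_{P,\mu}$. As $\nabla f(P)=0$ and $G_1=0$, we have $\Phi_1=0$. Moreover
\[
|LW-W^{p-1}|+|1-f|W^{p-1}\le C\beta_{P,\mu},\qquad\|\beta_{P,\mu}\|_{L^q}^2=o(\varepsilon(\mu)).
\]
So $\|V-W\|^2$ and $\|D'(W)\|^2$ are $o(\varepsilon(\mu))$. Since $D$ is $C^2$ near $W$ with uniformly bounded second derivative,
\begin{equation}\label{cmp}
D(V)-D(W)=O\big(\|D'(W)\|^2+\|V-W\|^2\big).
\end{equation}
Thus the coefficient of $\varepsilon(\mu)$ in \eqref{M} equals $c_*\varphi$ at maximum points.

This coefficient is an invariant of weight $2$, hence a universal combination of $h$, $S_g$, $\Delta_gf/f$ and $|\nabla f|^2/f^2$. So it equals $c_*\varphi$ plus a multiple of $|\nabla f|^2/f^2$ everywhere. Since $|\nabla f|^2\le C(1-f)$, we get, uniformly in $x$,
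\begin{equation}\label{lead}
\cM(x,\mu)=(1+o(1))(1-f(x)^{2/p})+c_*\varphi(x)\varepsilon(\mu)+O(\theta(\mu)).
\end{equation}

\subsection{Coercivity around the bubbles}

\begin{proposition}\label{P3}
Let $(u_k)$ concentrate at $P\in\Max f$. There are $t_k\to1$ and $(x_k,\mu_k)\to(P,0)$ such that, with $V_k=V_{x_k,\mu_k}$, the functions $w_k=t_ku_k-V_k$ tend to $0$ in $H_1^2$ and
\begin{equation}\label{low}
t_k^2D(u_k)\ge D(V_k)+c\|w_k\|^2-o(\mu_k^{n-2}),\qquad c>0.
\end{equation}
In particular, for large $k$ and a possibly smaller $c>0$,
\begin{align}
D(u_k)&\ge c(\mu_k^{n-2}+\|w_k\|^2)&&\text{if }\Lambda(P)>0,\label{low1}\\
D(u_k)&\ge c\int u_k^2&&\text{if $n\ge4$ and }\varphi(P)>0.\label{low2}
\end{align}
\end{proposition}

\begin{proof}
For $(t,\zeta,s)$ near $(1,0,1)$, put $x=\exp_{\xi_k}(\nu_k\zeta)$, $\mu=s\nu_k$ and $w=tu_k-V_{x,\mu}$. Using a smooth local frame, consider the $n+2$ equations
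\begin{equation}\label{orth}
\int fV_{x,\mu}^{p-1}w=0,\qquad\int[\Psi_i]\,w=0\quad(0\le i\le n).
\end{equation}
Their left sides are continuous in $(t,\zeta,s)$, and converge uniformly to the corresponding Euclidean expressions. The limit map vanishes at $(1,0,1)$. Its differential there is invertible, because $U,Z_0,\dots,Z_n$ are orthogonal in $L^2(U^{p-2}dz)$. By Brouwer degree, \eqref{orth} has solutions tending to $(1,0,1)$.

We now drop the index $k$. By Taylor's formula and \eqref{orth},
\[
F(V+w)=F(V)+\frac{p(p-1)}2\int fV^{p-2}w^2+o(\|w\|^2).
\]
Use the concavity of $t\mapsto t^{2/p}$ and the limit $\sigma F(V)^{2/p-1}\to1$. We obtain
\[
D(V+w)\ge D(V)+2\int w\,LV+\|w\|^2-(p-1)\int fV^{p-2}w^2-o(\|w\|^2).
\]
By \eqref{err} and \eqref{orth}, $\int w\,LV=o(\mu^{\frac{n-2}2})\|w\|$.

Next rescale $w/\|w\|$ around $x$ at scale $\mu$, and let $w_\infty$ be any weak limit. It satisfies the orthogonality conditions in \eqref{gap}. It also satisfies $\int|\nabla w_\infty|^2\le1$. Indeed, subtracting from $w/\|w\|$ its weak limit on $M$ does not change $w_\infty$, does not increase the norm asymptotically, and makes the term in $h$ tend to $0$. Finally $\|w\|^{-2}\int fV^{p-2}w^2\to\int U^{p-2}w_\infty^2$ along the subsequence. Hence
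\[
(p-1)\int fV^{p-2}w^2\le\Big(\frac n{n+4}+o(1)\Big)\|w\|^2,
\]
and \eqref{low} follows. Then \eqref{low1} comes from \eqref{DV}, and \eqref{low2} from \eqref{DV} and \eqref{lead}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Proof of Theorem \ref{T1}}

Since $D\ge0$, \eqref{DV} gives $\Lambda\ge0$ on $\Max f$.

We already know that a minimizing solution makes $h$ critical. Suppose that $\Lambda(P)=0$. Then $D(V_{x,\mu})=o(\mu^{n-2})$ along some sequence $(x,\mu)\to(P,0)$. For any continuous $\psi\ge0$, $\psi\ne0$, \eqref{size} gives $\int\psi V_{x,\mu}^2\ge c\mu^{n-2}$. So $D_{h-\psi}$ takes negative values, and $h$ is critical.

Conversely, let $h$ be critical, with $\Lambda>0$ on $\Max f$. If $n=3$, put $\psi=1$. If $n\ge4$, consider the closed set $Z=\Max f\cap\{\varphi=0\}$. When $Z=M$ we have $f=1$ and $h=c_nS_g$. A minimizing solution then exists, because the Yamabe infimum is always attained \cite{A,S,LP}. When $Z\ne M$, choose a smooth $\psi\ge0$, $\psi\neq0$, supported in $M\setminus Z$.

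For large $k$ the function $h-\psi/k$ is subcritical. So there are normalized $u_k$ with
\begin{equation}\label{sub}
D(u_k)<\frac1k\int\psi u_k^2.
\end{equation}
If there were no minimizing solution, a subsequence would concentrate at some $P\in\Max f$, by Proposition \ref{P1}. There are two cases.

If $n\ge4$ and $P\notin Z$, then $\varphi(P)>0$, and \eqref{low2} contradicts \eqref{sub}.

Otherwise, either $n=3$ or $\psi$ vanishes near $P$. In both situations \eqref{size} gives $\int\psi V_k^2\le C\mu_k^{n-2}$. Hence $\int\psi u_k^2\le C(\mu_k^{n-2}+\|w_k\|^2)$, and \eqref{low1} contradicts \eqref{sub}.

Finally, when $\Lambda>0$, \eqref{low1} prevents minimizing solutions from concentrating. Proposition \ref{P1} then gives their compactness. \qed

\medskip
\emph{Remark 1.} Let $h$ be weakly critical. Since $\|V_{x,\mu}\|_{L^1}^2\asymp\mu^{n-2}$, \eqref{DV} and \eqref{low1} give another description of the condition $\Lambda(P)=0$. It holds if and only if there are normalized $u_k$ such that $u_k^p\,dv_g$ tends to a Dirac mass at $P$ and $D(u_k)=o(\|u_k\|_{L^1}^2)$. This condition is therefore invariant under the change $g\mapsto\phi^{p-2}g$, $h\mapsto\phi^{1-p}L\phi$, $u\mapsto u/\phi$, which preserves $D$.

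\emph{Remark 2.} The more technical Theorem 1 of \cite{C} also follows. Let $h$ be weakly critical with $\varphi>0$ on $\Max f$, and let $h$ be a uniform limit of subcritical functions. Then there are normalized $u_k$ with $D(u_k)=o(\int u_k^2)$. By \eqref{low2} they cannot concentrate, so there is a minimizing solution.

\subsection{Proof of Theorem \ref{T2}}

Item (a) follows from \eqref{lead}.

(b) Let $\cM_0(x,s)=1-f^{2/p}+\sum a_ks^k$. By the implicit function theorem, for small $s$ the function $\cM_0(\cdot,s)$ has a nondegenerate minimum at a point $x(s)=P+O(s)$. The minimum value is $\sum_{k=1}^{n_0}\hat a_ks^k+O(s^{n_0+1})$, where the $\hat a_k$ are local at $P$ and $\hat a_1=a_1(P)$. Near $P$,
\[
\cM_0(x,s)\ge\cM_0(x(s),s)+c\,d(x,x(s))^2.
\]
As $b$ and $m$ are Lipschitz, the minimum of $\cM(\cdot,\mu)$ on a small ball around $P$ is
\[
\sum_{k=1}^{n_0}\hat a_k\mu^{2k}+b(P)\mu^{n-2}\log\frac1\mu-\gamma m(P)\mu^{n-2}+o(\mu^{n-2}).
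\]
It is attained at points tending to $P$. So $\Lambda(P)=0$ if and only if the coefficient of each distinct scale in this expression vanishes. There are $\lfloor n/2\rfloor$ such scales.

(c) If $f=1$, the coefficient of $\varepsilon(\mu)$ in $\cM$ is $c_*\varphi\ge0$, and it vanishes at $P$. If $P$ is nondegenerate we use (b). In both cases $\Lambda(P)$ is the coefficient of $\mu^{n-2}$ at $P$. This settles $n=5$.

For $n=4$ we have $\kappa^2=128\pi^4$ and $\sigma^2=32\pi^2/3$, so $\gamma=12\pi^2$. At $P$ we have $h=S_g/6$ and $\nabla f=0$. Hence $a_1(P)=\alpha S_g(P)+\alpha'\Delta_gf(P)$ with universal constants $\alpha,\alpha'$. At this order the Hessian of $f$ enters only $F(V)$, through the term $\frac{\mu^2}2\int\nabla^2f(z,z)U^4$. Since $\int|z|^2U^4=2\int U^4$, we get $\alpha'=\frac18$.

To find $\alpha$, take the unit sphere with $h=2$ and $f=1$. The conformal bubbles give $\Lambda=0$, by Remark 1. There $G=(16\pi^2\sin^2\frac d2)^{-1}$, so $m=1/(48\pi^2)$. Thus $12\alpha=\frac14$.

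(d) Since $\varphi\ge0$, we have $\nabla\varphi(P)=0$. So the quantity $\mathcal K=\Delta_g\varphi(P)+\frac{c_n}6|\mathrm{Weyl}_g(P)|^2$ changes by a positive factor under a conformal change. By Remark 1 we may use conformal normal coordinates at $P$ \cite{LP}. In these, with $r=d(P,\cdot)$,
\[
J=1+O(r^{2n}),\qquad S_g=O(r^2),\qquad\Delta_gS_g(P)=\tfrac16|\mathrm{Weyl}_g(P)|^2.
\]
Then $h=O(r^2)$ and $\Delta_gh(P)=\mathcal K$. For $W=W_{P,\mu}$ this gives
\[
D(W)=\int hW^2+O(\mu^{n-2})=(-c'\mathcal K+o(1))\,\theta(\mu),\qquad c'>0.
\]
Also $|LW-W^{p-1}|\le C(r^2\beta_{P,\mu}+\mu^{\frac{n-2}2})$. The $L^q$ norm of this error is $O(\mu^2)$ for $n=6$, and $o(\mu^2)$ for $n\ge7$.

For $n=6$, as $\Phi_1=0$, we deduce $\|V-W\|=O(\mu^2)$. For $n\ge7$ we deduce $\|L^{-1}[\Phi_0]-W\|=o(\mu^2)$. Comparing with \eqref{V}, written for $\Phi_0$ alone, gives $\int G_2\Phi_0\,dz'=0$. Hence $R_2=0$, $\Phi_2=0$ and $\|V-W\|=o(\mu^2)$. In both cases \eqref{cmp} gives $D(V)=D(W)+o(\theta(\mu))$. Therefore
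\[
\cM(x,\mu)=c_*\varphi(x)\mu^2+(a(x)+o(1))\theta(\mu),
\]
where $a$ is continuous and $a(P)$ is a negative multiple of $\mathcal K$. If $\mathcal K\ne0$, then $\Lambda(P)\ge0$ forces $a(P)>0$. Since $\varphi\ge0$, it follows that $\Lambda(P)>0$. \qed

\section{Critical functions without minimizing solutions}

\subsection{An explicit example: proof of Theorem \ref{T3}(a)}

Write $z=(t,y)\in\R\times\R^{n-1}$. Let $X(t,y)\in\R^{n-1}$ be smooth and compactly supported, with $\operatorname{div}_yX=0$. We require that
\begin{equation}\label{X}
\text{there is no $y_0\in\R^{n-1}$ such that }X\cdot(y-y_0)\equiv0.
\end{equation}
For example, take two rotation fields in the $(y_1,y_2)$ directions, about different axes. Multiply each by a function of $t$ and of the distance to a point of its axis, so that the supports are compact and disjoint, and add them.

The metric $\hat g=dt^2+|dy-X\,dt|^2$ has Lebesgue measure as its volume, and
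\[
|\nabla v|_{\hat g}^2=(\partial_tv+X\cdot\nabla_yv)^2+|\nabla_yv|^2.
\]
Put $g=U^{p-2}\hat g$ and $h=U^{1-p}\Delta_{\hat g}U$. Outside a compact set, $g$ is round and $h=1$. So both extend smoothly to $S^n$. With $f=1$ and $v=Uu$,
\[
\|u\|^2=\int_{\R^n}|\nabla v|_{\hat g}^2\,dz,\qquad F(u)=\int_{\R^n}|v|^p\,dz.
\]
In particular $L$ is coercive.

\emph{The function $h$ is weakly critical.} By density it is enough to consider smooth $u>0$. Let $v^*(t,\cdot)$ be the symmetric decreasing rearrangement of $v(t,\cdot)$. The P\'olya--Szeg\H{o} inequality gives, for each $t$,
\begin{equation}\label{PS}
\int|\nabla_yv^*|^2dy\le\int|\nabla_yv|^2dy.
\end{equation}
Let $\Theta_t$ be the flow of $X(t,\cdot)$, which preserves volume, and put $\bar v(t,y)=v(t,\Theta_t(y))$. The slices of $\bar v$ and of $v$ have the same rearrangements. Rearrangement is a contraction in $L^2$ \cite[Theorem 3.5]{LL}. Applying this to difference quotients in $t$, we get
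\begin{equation}\label{PS2}
\int(\partial_tv^*)^2dz\le\int(\partial_t\bar v)^2dz=\int(\partial_tv+X\cdot\nabla_yv)^2dz.
\end{equation}
Hence $\|u\|^2\ge\int|\nabla v^*|^2\ge\sigma F(u)^{2/p}$.

\emph{The function $h$ is critical.} Take $v_R(z)=R^{-\frac{n-2}2}U(z/R)$ with $R\to\infty$, and $u_R=v_R/U$. On compact sets $|\nabla v_R|=O(R^{-\frac{n+2}2})$, so $D(u_R)=O(R^{-n-2})$. On the other hand $\int\psi u_R^2\ge cR^{2-n}$ for any continuous $\psi\ge0$, $\psi\ne0$.

\emph{There is no minimizing solution.} Such a solution would be smooth and positive. It would give equality in \eqref{PS} and \eqref{PS2}, and $v^*$ would be a Euclidean extremal. In particular $\nabla_yv^*\ne0$ for $y\ne0$. By the Brothers--Ziemer theorem \cite{BZ}, when the rearrangement has no critical point outside its center, equality in \eqref{PS} holds only for its translates. Thus $v(t,y)=v^*(t,y-y_0(t))$. The curve $y_0$ is smooth, since $y_0(t)$ is the nondegenerate maximum of $v(t,\cdot)$. Evaluating $v^*$ at $(t,y-y_0(t))$, we have
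\[
\partial_tv+X\cdot\nabla_yv=\partial_tv^*+(X-y_0')\cdot\nabla_yv^*.
\]
The two terms on the right are orthogonal in $L^2(dy)$. Indeed $\partial_tv^*\,\nabla_yv^*$ is the gradient of a radial function, $X$ is divergence free with compact support, and the term in $y_0'$ is odd. Equality in \eqref{PS2} therefore forces $(X-y_0')\cdot(y-y_0)\equiv0$. Taking $|y|$ large gives $y_0'=0$, which contradicts \eqref{X}. \qed

\subsection{A category argument: proof of Theorem \ref{T3}(b), (c), (d)}

We first choose a point $P\in\Max f$.

In case (b), $P$ is arbitrary. We take $f>0$ with its only maximum at $P$, and with $1-f=\exp(-e^{1/d(P,\cdot)})$ near $P$.

In case (c), let $P$ be a point of $\Max f$ nearest to some point of $\{f<1\}$ lying close to $\Max f$. Then $\{f<1\}$ contains a truncated open cone with vertex $P$.

In case (d), choose $P$ with $\mathrm{Weyl}_g(P)\ne0$.

There is a smooth $h_0$ with $\Delta_g+h_0$ coercive, $\varphi_{h_0}\ge0$ on $\{f\ge\frac12\}$, and $\varphi_{h_0}=0$ near $P$. It suffices to modify a large constant in a very small ball. Fix a small embedded circle $\Gamma$ through $P$ on which $\varphi_{h_0}=0$, and a smooth function $\omega\asymp d(\Gamma,\cdot)^2$.

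In case (b), let $\mathcal X\subset C^\infty(M)$ be the set of weakly critical $h$ such that $\varphi_h|_\Gamma$ vanishes to infinite order at $P$. In cases (c) and (d), let $\mathcal X\subset C^0(M)$ be the set of weakly critical $h$ with $\varphi_h(P)=0$. Coercivity is an open condition and the other conditions are closed, so $\mathcal X$ is a Baire space. We show that a generic element of $\mathcal X$ is critical and has no minimizing solution.

\medskip
\emph{First step: $h_0+k\omega\in\mathcal X$ for large $k$.} Otherwise there are $u_k$, normalized for $h_0$, with $D_{h_0}(u_k)<-k\int\omega u_k^2$. Then $u_k\rightharpoonup0$, so a subsequence concentrates at a point of $\Max f$. We drop the indices. By \eqref{low}, \eqref{DV} and \eqref{lead},
\[
D_{h_0}(V+w)\ge c\|w\|^2-C\theta(\mu).
\]
The mean of $\omega$ on a small sphere $\partial B(x,r)$ is at least $c(\omega(x)+r^2)$. So for fixed small $\rho$ and $\mu\to0$, \eqref{size} and H\"older's inequality give
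\[
\int_{B(x,\rho)}\omega V^2\ge c(\omega(x)+\rho^2)\theta(\mu),\qquad\int_{B(x,\rho)}\omega w^2\le C(\omega(x)+\rho^2)\rho^2\|w\|^2,
\]
with constants independent of $\rho$. Hence
\[
\theta(\mu)\le C\rho^{-2}\int\omega(V+w)^2+C\rho^2\|w\|^2.
\]
Choosing $\rho$ small, we get $D_{h_0}(u_k)\ge-C\rho^{-2}\int\omega u_k^2$. This is a contradiction for large $k$.

\medskip
\emph{Second step: generically there is no minimizing solution.} Let $\mathcal F_j$ be the set of $h\in\mathcal X$ having a minimizing solution with $\|u\|_{H_1^2}\le j\|u\|_{L^2}$. It is closed, by Proposition \ref{P1}. It has empty interior, because $h+s\omega$ belongs to $\mathcal X$ and has no minimizing solution for any $s>0$.

\medskip
\emph{Third step: small perturbations are subcritical.} Let $h\in\mathcal X$. In case (d) we first add $s\,d(P,\cdot)$ to $h$, with $s>0$ arbitrarily small, so that $\varphi_h>0$ away from $P$. We claim that $h-\psi$ is subcritical for some arbitrarily small $\psi\ge0$ of the following kind. In cases (b) and (c), $\psi$ is supported in $\{f<1\}$. In case (d), $\psi$ is supported away from $P$, and $\psi<\varphi_h$ on $M\setminus\{P\}$.

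In case (b), fix an integer $l$. Take $x\in\Gamma$ at a small distance $s$ from $P$, and put
\[
\psi=s^l\chi(4d(x,\cdot)/s),\qquad\mu=\exp(-s^{-l-1}).
\]
Then $\|\psi\|_{C^{l-1}}=O(s)$. By \eqref{DV}, \eqref{lead} and the choice of $f$, we have $D_h(V_{x,\mu})\le Cs^{l+1}\varepsilon(\mu)$. On the other hand $\int\psi V_{x,\mu}^2\ge cs^l\varepsilon(\mu)$. This proves the claim for small $s$.

In case (c), \eqref{Aub} gives $D_h(W_{P,\mu})=o(\int W_{P,\mu}^2)$, while the cone carries a fixed proportion of $\int W_{P,\mu}^2$. Given $s>0$, we therefore have $D_h(W_{P,\mu})<s\int_{\{f<1\}}W_{P,\mu}^2$ for some $\mu$. Approximate $s\mathbf 1_{\{f<1\}}$ from below by $\psi$.

In case (d), Aubin's local test functions \cite{A,LP} give a function $u$, supported in an arbitrarily small ball around $P$, with $D_{c_nS_g}(u)<0$. Take $\psi=\eta\varphi_h$. Here $0\le\eta<1$ is a cut-off supported in the punctured ball and close to $1$ in $L^1$ of that ball.

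\medskip
\emph{Fourth step: critical functions are dense in $\mathcal X$.} With $h$ and $\psi$ as above, let $t_*\in[0,1)$ be the largest $t$ for which $h-t\psi$ is weakly critical. Then $h_*=h-t_*\psi\in\mathcal X$. We show that $h_*$ is critical. This is clear if it has a minimizing solution, so suppose it has none.

Aubin's theorem gives positive minimizers $u_k$ for the subcritical functions $h_*-\psi/k$. We normalize them for $h_*$. They satisfy $D_{h_*}(u_k)<\frac1k\int\psi u_k^2$, so a subsequence concentrates at some $Q\in\Max f$.

The point $Q$ is not in the support of $\psi$. This is clear in cases (b) and (c). In case (d) we have $Q=P$. Otherwise, choose a smooth $h'<h_*$ with $\Delta_g+h'$ coercive and $\varphi_{h'}(Q)>0$. Then $D_{h'}(u_k)<0$ for large $k$, contradicting \eqref{low2}.

Away from $Q$, the solutions $u_k$ tend to $0$ in $L^p$, hence locally uniformly by Moser iteration \cite[Proposition 3]{C}. So on compact subsets of $M\setminus\{Q\}$ they solve linear equations with bounded coefficients. Harnack's inequality gives $\int\psi u_k^2\le C_B\int_Bu_k^2$ for every ball $B$. Thus $D_{h_*}(u_k)=o(\int_Bu_k^2)$ for every $B$, and $h_*$ is critical.

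\medskip
\emph{Conclusion.} Let $(B_i)$ be a countable base of balls. The critical elements of $\mathcal X$ form the intersection of the open sets
\[
\Big\{h\in\mathcal X:\ D_h(u)<\frac1j\int_{B_i}u^2\text{ for some }u\Big\},\qquad i,j\ge1.
\]
By the fourth step they form a dense $G_\delta$. By the first two steps and Baire's theorem, this set is not contained in $\bigcup\mathcal F_j$. \qed

\section{The two definitions of criticality}

We prove Theorem \ref{T4}. Let $f$ be nonconstant and critical for $h$, and suppose that $h$ is not critical. By Theorem \ref{T1}, there is no minimizing solution and $\Lambda>0$ on $\Max f$.

Take a smooth $\eta\ge0$, $\eta\ne0$, supported in $\{f<1\}$. For large $k$, the function $f+\eta/k$ has maximum $1$, so its infimum $\lambda$ is less than $\sigma$. This gives normalized $u_k$ with
\[
D(u_k)\le\frac Ck\int\eta u_k^p.
\]
A subsequence concentrates at a point of $\Max f$, near which $\eta$ vanishes. By \eqref{size}, $\int\eta u_k^p\le C(\mu_k^n+\|w_k\|^p)$. This contradicts \eqref{low1}.

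For the converse, take the round sphere with $h=c_nS_g$. Let $0<f\le1$ be nonconstant and equal to $1$ on a ball. Then $h$ is weakly critical. The conformal bubbles $u_\mu$ concentrating at the center of the ball satisfy $D(u_\mu)=O(\mu^n)$. They also satisfy $\int\psi u_\mu^2\ge c\mu^{n-2}$ for every continuous $\psi\ge0$, $\psi\neq0$. So $h$ is critical for $f$. But $h$ is still weakly critical for $(1+f)/2$, so $f$ is not critical for $h$. \qed

\section{Ending remarks and further questions}

The two alternatives of Theorem \ref{T1} are not exclusive. With $f=1$, both hold on the round sphere for $h=c_nS_g$. In the example of Subsection 5.1, only the second holds. Thus, when $\Lambda$ vanishes, a minimizing solution may or may not exist.

We leave two questions open. Can $h$ be taken smooth in cases (c) and (d) of Theorem \ref{T3}? And, for $f=1$, does every conformal class other than that of the round sphere carry a critical function with no minimizing solution? For continuous $h$ and $n\ge4$, the cases not covered by Theorem \ref{T3} lie in dimensions $4$ and $5$ and among the locally conformally flat manifolds.

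\end{document}
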